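\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sub}{\subseteq}
\newcommand{\mn}{\medskip\noindent}

\title[A short proof of Talagrand's selector process conjecture]{A short proof of Talagrand's conjecture on selector processes and of its analog for positive empirical processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Park and Pham proved Talagrand's conjecture that the event on which the supremum of a positive selector process far exceeds its mean is $p$-small. We give a one-page proof with an explicit cover: the sets at which the indicator of a sublevel set of the supremum has a large Fourier coefficient. Bessel's inequality bounds the cost of this family, and a greedy argument shows that it is a cover. The same argument proves the theorem of Park and Pham on positive empirical processes, for distributions with or without atoms.
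\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

By Markov's inequality, the supremum of a nonnegative stochastic process is unlikely to be much larger than its mean. A recurring question in the work of Talagrand is whether this can always be certified by a union bound over simple events. For Gaussian processes the majorizing measure theorem \cite{Tal87} gives a positive answer, which we recall as background.

\begin{theorem}[Talagrand; see {\cite[Section 2.12]{Tal21}}]\label{thm.gauss}
For a universal constant $L$, the following is true. If $g$ is a standard Gaussian vector in $\RR^d$, $T\sub\RR^d$, and $M=\EE\sup_{t\in T}|\langle t,g\rangle|$ is positive and finite, then the event $\{\sup_{t\in T}|\langle t,g\rangle|\ge LM\}$ lies in a union of half-spaces whose Gaussian measures add up to at most $1/2$.
\end{theorem}

Talagrand asked for analogs of this statement for positive selector processes (\cite[Problem 4.1]{Tal06}, \cite[Conjecture 5.7]{Tal10}, \cite[Research Problem 13.2.3]{Tal21}) and for positive empirical processes. Both were obtained by Park and Pham \cite{PP}. The purpose of this paper is to give a short, self-contained proof of their two theorems. We state these first and then compare the argument with earlier ones.

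Let $X$ be a finite set. We write $X_p$ for the random subset of $X$ that contains each element independently with probability $p$, and $\mu_p$ for its law. A family $\cG\sub 2^X$ \emph{covers} $\cF\sub 2^X$ if every member of $\cF$ contains a member of $\cG$, and $\cF$ is \emph{$p$-small} if it has a cover $\cG$ whose \emph{cost} $\sum_{U\in\cG}p^{|U|}$ is at most $1/2$. For $\lambda\in\RR_{\ge0}^X$ and $S\sub X$, let $\lambda(S)=\sum_{i\in S}\lambda_i$.

\begin{theorem}\label{thm.sel}
Let $X$ be finite, $0<p<1$, and $\emptyset\ne\Lambda\sub\RR_{\ge0}^X$. Put $\phi(S)=\sup_{\lambda\in\Lambda}\lambda(S)$, and suppose that $M=\EE\phi(X_p)$ is positive and finite. Then
\[
\{S\sub X:\phi(S)\ge 81M\}
\]
is $p$-small.
\end{theorem}

\noindent This is \cite[Theorem 1.2]{PP} with $L=81$. The assumption $0<M<\infty$ is implicit there, as the conclusion can fail for every $L$ when $M=0$ or $M=\infty$. The second result is \cite[Theorem 1.3]{PP}, without its assumptions that the space is Polish and the functions are bounded.

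\begin{theorem}\label{thm.emp}
Let $Y_1,\ldots,Y_N$ be independent samples from a probability space $(\TT,\nu)$, and write $Z_f=\frac1N\sum_{i=1}^Nf(Y_i)$. Let $\cF$ be a finite collection of measurable functions $\TT\to\RR_{\ge0}$ with $0<\EE\max_{f\in\cF}Z_f<\infty$. Then there is a countable collection $\cC$ of pairs $(g,t)$, with $g:\TT\to\RR_{\ge0}$ measurable and $t>0$, such that
\[
\Big\{\max_{f\in\cF}Z_f\ge 235\,\EE\max_{f\in\cF}Z_f\Big\}\sub\bigcup_{(g,t)\in\cC}\{Z_g\ge t\}
\quad\text{and}\quad
\sum_{(g,t)\in\cC}\pr(Z_g\ge t)\le\frac12 .
\]
\end{theorem}

\mn\textbf{More context.} There are two known routes to Theorem \ref{thm.sel}.

The first uses \emph{minimum fragments}, which were introduced in \cite{PP} and have their roots in \cite{ALWZ,FKNP}. One attaches a cover to each outcome of a random set, and bounds the average cost of these covers by an encoding argument. Bednorz, Martynek and Meller \cite{BMM} simplified this considerably, and obtained $L=221$, by truncating each weight vector at a level that depends on the random set. They also deduced Theorem \ref{thm.emp} for nonatomic $\nu$, leaving atoms to the sequel \cite{BMM2}. Pham \cite{Pham} used towers of fragments to prove a sharp form of Theorem \ref{thm.sel}.

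The second route is Fourier-analytic. Adapting the spectral method of Friedgut \cite{Fri} and of Ellis, Filmus and Friedgut \cite{EFF}, Li \cite{Li} proved the fractional version of Talagrand's discrete convexity conjecture. The full conjecture was then proved by OpenAI \cite{OAI}, and gives Theorem \ref{thm.sel} with $L=2^{150}$. The cover in \cite{OAI} has two parts. One consists of the sets with a large Fourier coefficient. The other is built by sorting the remaining sets according to their size and coefficient and applying a randomized covering lemma to each class; a signed identity on $32$ copies of the cube shows that the two parts together form a cover.

Our proof is closest to \cite{OAI}. The coefficients $b(U)$ below, the bound \eqref{bessel}, and the idea of putting the sets with large $|b(U)|$ into the cover all appear there, following \cite{Li}. What is new here is that, for selector processes, \emph{these sets are already a cover}, for the elementary reason given in Lemma \ref{lem.key}. As a result we need no fragments, truncation, or counting, and no signed identity or covering lemma. We do not recover the stronger theorems of \cite{Pham} and \cite{OAI}.

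\mn\textbf{Reformulation.} We derive Theorem \ref{thm.sel} from the following statement about an arbitrary family of large measure. Here $\II$ denotes an indicator.

\begin{theorem}\label{thm.cover}
Let $X$ be finite, $0<q<1$, and let $\cD\sub 2^X$ satisfy $\mu_q(\cD)\ge2/3$. With $a_i=\II(i\in X_q)/q$, define
\[
b(U)=\EE\Big[\prod_{i\in U}(1-a_i)\,\Big|\,X_q\in\cD\Big]
\qquad\text{and}\qquad
\cG=\big\{U\sub X:|b(U)|>3^{-|U|}\big\}.
\]
\begin{enumerate}
\item[(a)] If $0<9p\le q/(1-q)$, then $\sum_{U\in\cG}p^{|U|}\le1/2$.
\item[(b)] If $S\sub X$ contains no member of $\cG$, then for each $\lambda\in\RR_{\ge0}^X$ there is $W\in\cD$ with $\lambda(S\cap W)\ge\lambda(S)/3$.
\end{enumerate}
\end{theorem}

\mn\textbf{Organization.} Section \ref{sec.sel} contains the whole proof of Theorem \ref{thm.sel}. Section \ref{sec.emp} proves Theorem \ref{thm.emp} by a second application of Lemma \ref{lem.key}. The constants are chosen for convenience. We write $[n]=\{1,\ldots,n\}$, and logarithms are natural.

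\section{Proof of Theorem \ref{thm.sel}}\label{sec.sel}

\subsection{Reduction to Theorem \ref{thm.cover}}
As in \cite[Section 7]{Tal10}, we take $\cD$ to be a sublevel set of $\phi$.

\begin{proof}[Proof of Theorem \ref{thm.sel} from Theorem \ref{thm.cover}]
The union of nine independent copies of $X_p$ is distributed as $X_q$, where $1-q=(1-p)^9$. Note that $q/(1-q)=(1-p)^{-9}-1\ge9p$. Since $\phi(A\cup B)\le\phi(A)+\phi(B)$, we have $\EE\phi(X_q)\le9M$, so by Markov's inequality $\cD=\{W\sub X:\phi(W)<27M\}$ satisfies $\mu_q(\cD)\ge2/3$.

Let $\cG$ be given by Theorem \ref{thm.cover}. By (a), its cost is at most $1/2$. By (b), any $S$ that contains no member of $\cG$ has $\phi(S)\le3\max_{W\in\cD}\phi(W)<81M$. Thus $\cG$ covers $\{S:\phi(S)\ge81M\}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.cover}}
Before conditioning, the $a_i$ are independent with mean $1$, so every nonempty product of the variables $1-a_i$ has mean $0$. The family $\cG$ records where conditioning on $\cD$ visibly destroys this property. The next lemma says that where the property approximately survives, many of the $a_i$ can be nonzero at once.

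\begin{lemma}\label{lem.key}
Let $a_1,\ldots,a_n$ be bounded real random variables such that
\begin{equation}\label{hyp}
\Big|\EE\prod_{i\in U}(1-a_i)\Big|\le3^{-|U|}\qquad\text{for all }U\sub[n].
\end{equation}
Then for each $\lambda\in\RR_{\ge0}^n$, with positive probability $\lambda(\{i:a_i\ne0\})\ge\lambda([n])/3$.
\end{lemma}

\begin{proof}
Relabel so that $\lambda_1\ge\cdots\ge\lambda_n$, and set $\lambda_{n+1}=0$. For disjoint $A,U\sub[n]$, let
\[
m(A,U)=\EE\Big[\prod_{i\in A}a_i\prod_{i\in U}(1-a_i)\Big].
\]
Writing $a_i=1-(1-a_i)$ for $i\in A$ and expanding, we get from \eqref{hyp} that
\begin{equation}\label{upper}
|m(A,U)|\le\sum_{B\sub A}3^{-|B|-|U|}=(4/3)^{|A|}(1/3)^{|U|}.
\end{equation}
For $j\notin A\cup U$ we have $m(A,U)=m(A\cup\{j\},U)+m(A,U\cup\{j\})$, and hence
\[
|m(A\cup\{j\},U)|\ge\tfrac13|m(A,U)|\qquad\text{or}\qquad|m(A,U\cup\{j\})|\ge\tfrac23|m(A,U)|.
\]
Start from $A=U=\emptyset$, where $m=1$. For $j=1,\ldots,n$ in turn, add $j$ to $A$ if the first inequality holds, and to $U$ otherwise. After step $j$ we have a partition $[j]=A_j\cup U_j$ with
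\begin{equation}\label{lower}
|m(A_j,U_j)|\ge(1/3)^{|A_j|}(2/3)^{|U_j|}.
\end{equation}
Comparing \eqref{upper} with \eqref{lower} gives $2^{|U_j|}\le4^{|A_j|}$, that is, $|A_j|\ge j/3$. Since $A_j=A_n\cap[j]$, summation by parts yields
\[
\lambda(A_n)=\sum_{j=1}^n(\lambda_j-\lambda_{j+1})|A_j|\ge\frac13\sum_{j=1}^n(\lambda_j-\lambda_{j+1})\,j=\frac13\lambda([n]).
\]
Finally, $m(A_n,U_n)\ne0$ by \eqref{lower}, so with positive probability $a_i\ne0$ for all $i\in A_n$.
\end{proof}

\noindent (Initial segments in decreasing order of weight are also used in \cite{BMM}, and, together with summation by parts, in the work of Fischer and Person \cite{FP} on expectation thresholds.)

\begin{proof}[Proof of Theorem \ref{thm.cover}]
(a) The variables $1-a_i$ are independent, with mean $0$ and variance $(1-q)/q$. So the products $\prod_{i\in U}(1-a_i)$ are orthogonal, with squared norms $((1-q)/q)^{|U|}$. Their inner products with $h=\II(X_q\in\cD)/\mu_q(\cD)$ are the numbers $b(U)$, and Bessel's inequality gives
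\begin{equation}\label{bessel}
\sum_{U\sub X}\Big(\frac q{1-q}\Big)^{|U|}b(U)^2\le\EE h^2=\frac1{\mu_q(\cD)}\le\frac32 .
\end{equation}
As $b(\emptyset)=1$, we have $\emptyset\notin\cG$, and
\[
\sum_{U\in\cG}p^{|U|}\le\sum_{U\ne\emptyset}(9p)^{|U|}b(U)^2\le\frac32-1=\frac12 .
\]

(b) If $S$ contains no member of $\cG$, then the variables $(a_i)_{i\in S}$ satisfy \eqref{hyp} under the measure $\pr(\,\cdot\mid X_q\in\cD)$. Since $\{i\in S:a_i\ne0\}=S\cap X_q$, Lemma \ref{lem.key} provides the required $W$.
\end{proof}

\section{Proof of Theorem \ref{thm.emp}}\label{sec.emp}

\subsection{A version of Theorem \ref{thm.sel} with multiplicities}
We follow the plan of \cite[Section 3]{PP}, which is to discretize, find a cover by multisets, and turn each multiset into a half-space. The difference lies in the middle step, which now takes only a few lines.

A \emph{multiset} over a set $\Omega$ is a finitely supported function $G:\Omega\to\{0,1,2,\ldots\}$, and $|G|=\sum_xG(x)$. A finite sequence \emph{contains} $G$ if each $x\in\Omega$ occurs in it at least $G(x)$ times. The following is a form of \cite[Theorem 3.1]{PP} for samples of size $N$.

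\begin{theorem}\label{thm.multi}
Let $\mu$ be a probability measure on a countable set $\Omega$, with $\mu(x)>0$ for all $x$, and let $\xi_1,\xi_2,\ldots$ be independent samples from $\mu$. Let $\Lambda$ be a finite collection of functions $\Omega\to\RR_{\ge0}$, and put $\phi(y_1,\ldots,y_k)=\max_{\lambda\in\Lambda}\sum_{i\le k}\lambda(y_i)$. Suppose that $M=\EE\phi(\xi_1,\ldots,\xi_N)$ is positive and finite. Then there is a collection $\cG$ of nonempty multisets over $\Omega$ with
\begin{equation}\label{multicost}
\sum_{G\in\cG}\ \prod_{x\in\Omega}\frac{(eN\mu(x))^{G(x)}}{G(x)!}\le\frac12
\end{equation}
such that every $y\in\Omega^N$ with $\phi(y)\ge234M$ contains a member of $\cG$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm.emp} assuming Theorem \ref{thm.multi}}
Let $z=\EE\max_{f\in\cF}Z_f$ and $\varepsilon=z/234$. The map
\[
\pi(y)=\big(\varepsilon\lceil f(y)/\varepsilon\rceil\big)_{f\in\cF}\qquad(y\in\TT)
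\]
takes countably many values. Let $\Omega$ be the set of values taken with positive probability, so that $\TT_0=\TT\setminus\pi^{-1}(\Omega)$ is a null set. Apply Theorem \ref{thm.multi} with $\mu$ the law of $\pi(Y_1)$ and $\Lambda$ the collection of coordinate functions on $\Omega$. Rounding raises each $f$ by at most $\varepsilon$, so $Nz\le M\le N(z+\varepsilon)$, and in particular $234M\le235Nz$. Therefore, if $\max_fZ_f\ge235z$, then either some $Y_i$ lies in $\TT_0$, or $(\pi(Y_1),\ldots,\pi(Y_N))$ contains some $G\in\cG$.

For $G\in\cG$, define
\[
g_G(x)=\log\Big(1+\frac{G(x)}{N\mu(x)}\Big)\ge0
\qquad\text{and}\qquad
t_G=\sum_{x\in\Omega}G(x)g_G(x)>0 .
\]
Any $y\in\Omega^N$ that contains $G$ satisfies $\sum_ig_G(y_i)\ge t_G$. Since $\EE e^{g_G(\xi_1)}=1+|G|/N\le e^{|G|/N}$, Markov's inequality and the bound $k!\le k^k$ give
\[
\pr\Big(\sum_{i=1}^Ng_G(\xi_i)\ge t_G\Big)\le e^{|G|-t_G}
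\le\prod_{x:\,G(x)>0}\Big(\frac{eN\mu(x)}{G(x)}\Big)^{G(x)}
\le\prod_{x\in\Omega}\frac{(eN\mu(x))^{G(x)}}{G(x)!}.
\]
Let $\cC$ consist of the pairs $(g_G\circ\pi,\,t_G/N)$ for $G\in\cG$, with $g_G\circ\pi$ set to $0$ on $\TT_0$, together with the pair $(\II_{\TT_0},1/N)$. The corresponding events cover $\{\max_fZ_f\ge235z\}$. The last one has probability $0$, so by \eqref{multicost} their probabilities sum to at most $1/2$. \qed

\subsection{Proof of Theorem \ref{thm.multi}}
Let $n=26N$, and let $D$ be the event $\{\phi(\xi_1,\ldots,\xi_n)<78M\}$. Splitting the sample into $26$ blocks shows that $\EE\phi(\xi_1,\ldots,\xi_n)\le26M$, so $\pr(D)\ge2/3$. For $1\le k\le N$ and $y\in\Omega^k$, let
\[
b(y)=\EE\Big[\prod_{i=1}^k\Big(1-\frac{\II(\xi_i=y_i)}{\mu(y_i)}\Big)\,\Big|\,D\Big].
\]
Because $D$ is invariant under permutations of $\xi_1,\ldots,\xi_n$, this value is unchanged if $\xi_1,\ldots,\xi_k$ are replaced by any $k$ distinct variables among $\xi_1,\ldots,\xi_n$, in any order. In particular it depends only on the multiset $G$ formed by the entries of $y$, and we denote it by $b(G)$. Set
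\[
\cG=\big\{G:1\le|G|\le N,\ |b(G)|>3^{-|G|}\big\}.
\]

To bound the cost we use the Hoeffding decomposition \cite{Hoe,ES} in place of \eqref{bessel}. View $h=\II(D)/\pr(D)$ as a function on $\Omega^n$, and let $E_i$ be the operator that averages over the $i$th coordinate. The $E_i$ are commuting orthogonal projections on $L^2(\mu^n)$, so the functions
\[
h_I=\prod_{i\in I}(E_i-\mathrm{Id})\prod_{i\notin I}E_i\,h\qquad(I\sub[n])
\]
satisfy $\sum_I\|h_I\|_2^2=\|h\|_2^2\le3/2$, and $h_\emptyset=1$. For bounded $\psi:\Omega\to\RR$ and $x\in\Omega$,
\[
\EE\psi(\xi_1)-\psi(x)=\EE\Big[\psi(\xi_1)\Big(1-\frac{\II(\xi_1=x)}{\mu(x)}\Big)\Big].
\]
Using this in each coordinate of $I$ gives $h_I(y)=b((y_i)_{i\in I})$ whenever $1\le|I|\le N$. A sample of size $k$ forms a given multiset $G$ of size $k$ with probability $k!\prod_x\mu(x)^{G(x)}/G(x)!$, and so
\[
\sum_{k=1}^N\binom nk k!\sum_{|G|=k}b(G)^2\prod_{x\in\Omega}\frac{\mu(x)^{G(x)}}{G(x)!}
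=\sum_{1\le|I|\le N}\|h_I\|_2^2\le\frac12 .
\]
Now \eqref{multicost} follows, because $\binom nk k!\ge(25N)^k\ge(9eN)^k$ for $k\le N$, and $b(G)^2>9^{-|G|}$ for $G\in\cG$.

Finally, suppose that $y\in\Omega^N$ contains no member of $\cG$. Then the variables $a_i=\II(\xi_i=y_i)/\mu(y_i)$, $i\in[N]$, satisfy \eqref{hyp} under $\pr(\,\cdot\mid D)$. Choose $\lambda\in\Lambda$ with $\phi(y)=\sum_i\lambda(y_i)$. Lemma \ref{lem.key}, with weights $\lambda(y_i)$, gives an outcome in $D$ for which
\[
\frac13\phi(y)\le\sum_{i\le N:\ \xi_i=y_i}\lambda(y_i)\le\phi(\xi_1,\ldots,\xi_n)<78M .
\]
Hence $\phi(y)<234M$. \qed

\end{document}
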